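\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Most positive orthogonal Grassmannians are not positive geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 2k+3$, the positive orthogonal Grassmannian $\OGr_+(k,n)$ is a positive geometry if and only if $k\leq 2$. For $k=2$ and any $n\geq 4$, we describe the iterated boundaries and obtain the canonical form from a tiling by rationally parametrised cells. For $k\geq 3$ and $n\geq 2k+3$, we find a five-dimensional iterated boundary, given by six quadrics in $\PP^{11}$, that carries a holomorphic $5$-form. The same boundary shows that no such tiling exists in this range.
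\end{abstract}

\maketitle

\section{Introduction}

We do three things in this paper: (a) we show that the positive orthogonal Grassmannian of planes is a positive geometry; (b) we exhibit a boundary of $\OGr_+(3,9)$ of positive geometric genus; and (c) we deduce that for $k\geq 3$ and $n\geq 2k+3$, the space $\OGr_+(k,n)$ is not a positive geometry and has no decomposition into rationally parametrised cells.

Here $\OGr(k,n)$ is the variety of $k$-dimensional subspaces of $\C^n$ that are isotropic for the form $x_1^2-x_2^2+\cdots+(-1)^{n-1}x_n^2$, and $\OGr_+(k,n)$ is the set of its real points with nonnegative Pl\"ucker coordinates. For $n=2k$, this space was introduced in the study of ABJM amplitudes \cite{HW,KL}, and it parametrises planar Ising models \cite{GP}. In that case it has a cell decomposition that closely resembles Postnikov's decomposition of the nonnegative Grassmannian \cite{Pos}. The nonnegative Grassmannian is a basic example of a \emph{positive geometry} in the sense of Arkani-Hamed--Bai--Lam \cite{ABL}: it carries a canonical differential form that is determined recursively by its residues along the boundary. See \cite{Lam} for a survey, and \cite{ACKR,KPS} for recent examples.

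El Maazouz and Mandelshtam \cite{EM} began the study of $\OGr_+(k,n)$ for general $n$. They showed that $\OGr_+(1,n)$ is a positive geometry, and they identified $\OGr_+(k,2k+1)$ with $\OGr_+(k+1,2k+2)$. They also found that for $n>2k+1$, the positroid cells fail to induce a CW decomposition, already when $k=2$. This leaves two questions open for $k\geq 2$ and $n>2k+1$. Is $\OGr_+(k,n)$ a positive geometry? Does it have some other decomposition into cells that are parametrised as in the case $n=2k$? We answer both questions whenever $n\geq 2k+3$, and for every $n$ when $k=2$.

\subsection{Isotropic planes}
Let $K$ be a semialgebraic set of pure dimension $d$ in a real variety $X$. A \emph{rational tiling} of $K$ is a finite collection of real rational maps $\varphi_a\colon \mathbb{A}^d\dashrightarrow X$, each defined and injective on $\R^d_{>0}$, such that the sets $\varphi_a(\R^d_{>0})$ are disjoint and their union is a dense subset of $K$. The maps $\varphi_a$ need not be birational.

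\begin{thm}\label{thm:planes}
For $n\geq 4$, the space $\OGr_+(2,n)$ is a positive geometry. It has a rational tiling $\{\varphi_a\}$, and its canonical form is
\[
\sum_a \pm(\varphi_a)_*\big(d\log\rho_1\wedge\cdots\wedge d\log\rho_{2n-7}\big),
\]
where the signs record the orientations of the tiles.
\end{thm}

When $n=4$, the ambient variety is the component of $\OGr(2,4)$ that contains the positive part. The proof works with the squares of the columns of a matrix, in terms of which isotropy is a linear condition. This is the device by which Hausmann--Knutson \cite{HK} relate Grassmannians to polygon spaces. The iterated boundaries are not all closures of positroid strata: some have additional walls, and some consist of two oppositely oriented pieces.

\subsection{A boundary of positive genus}
The picture changes in rank three. Consider eight points in the projective plane, four at the corners of a quadrilateral and one on each side. Isotropy cuts out six quadrics in $\PP^{11}$, which are the numerical data of a Calabi--Yau fivefold. This variety is singular, but we show that its volume form is holomorphic on a resolution.

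\begin{thm}\label{thm:boundary}
Let $k\geq 3$ and $n\geq 2k+3$. Then $\OGr_+(k,n)$ has an iterated boundary $(Y,Y_{\geq 0})$ of dimension five such that a smooth projective model of $Y$ carries a holomorphic $5$-form $\omega$ with $\int_{Y_{\geq 0}}\omega\neq 0$.
\end{thm}

\subsection{The classification}
The existence of $\omega$ contradicts the uniqueness axiom for canonical forms. Its nonzero integral obstructs rational tilings, a conclusion that does not depend on how positive geometries are axiomatised. Our main result follows.

\begin{thm}\label{thm:main}
Let $k\geq 1$ and $n\geq 2k+3$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\OGr_+(k,n)$ is a positive geometry;
\item[(ii)] $\OGr_+(k,n)$ has a rational tiling; and
\item[(iii)] $k\leq 2$.
\end{enumerate}
\end{thm}

We do not treat the cases $k\geq 3$ with $2k\leq n\leq 2k+2$; see Remark~\ref{rem:remaining}.

Section~\ref{sec:regions} fixes the definitions and attaches differential forms to semialgebraic chains. Section~\ref{sec:planes} deals with (a). Section~\ref{sec:fivefold} constructs the fivefold in (b), and Section~\ref{sec:higher} places it in the boundary of $\OGr_+(k,n)$, which completes (b) and (c).

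\section{Regions and their canonical forms}\label{sec:regions}

This section recalls the definition of a positive geometry and sets up the Hodge-theoretic tool that is used in both directions of Theorem~\ref{thm:main}. Irreducible means irreducible over $\C$.

\subsection{Positive geometries}
Let $X$ be an irreducible real projective variety of dimension $d$. Let $X_{\geq 0}\subseteq X(\R)$ be a nonempty semialgebraic set that is the closure of its interior $X_{>0}$ in the manifold $X^{\sm}(\R)$, and put $\partial X_{\geq 0}=X_{\geq 0}\smallsetminus X_{>0}$. A \emph{boundary} of $(X,X_{\geq 0})$ is a pair $(D,D_{\geq 0})$, where $D$ is a prime divisor that meets $\partial X_{\geq 0}$ in dimension $d-1$, and $D_{\geq 0}$ is the closure of the interior of $D\cap\partial X_{\geq 0}$ in $D^{\sm}(\R)$. Repeating this operation gives the \emph{iterated boundaries}. A \emph{region} is a pair $(X,X_{\geq 0})$ together with an orientation of $X_{>0}$.

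\begin{defn}[\cite{ABL}]\label{def:pg}
A region of dimension zero is a positive geometry, with canonical form $\pm1$ according to its orientation. A region of dimension $d>0$ is a \emph{positive geometry} if:
\begin{enumerate}
\item[(i)] each boundary, with the induced orientation, is a positive geometry; and
\item[(ii)] there is a unique nonzero rational $d$-form on $X$, its \emph{canonical form}, that has a simple pole along each boundary, with residue the canonical form of that boundary, and has no other poles.
\end{enumerate}
\end{defn}

Authors differ on whether the varieties must be normal or should be replaced by their normalisations. This will not matter. The varieties in Section~\ref{sec:planes} are normal, and those in Section~\ref{sec:higher} are smooth at the points that we use.

\subsection{Logarithmic chains}
What follows is a variant of the approach of Brown--Dupont \cite{BD} to canonical forms. A \emph{chain} on $X$ is an integer combination of oriented open semialgebraic subsets of $X^{\sm}(\R)$, and two chains are identified if they agree outside a proper closed subvariety. We write $[P]$ for the chain of an oriented set $P$. Chains push forward along dominant, generically finite real rational maps. If $X$ is smooth at the generic point of a prime divisor $D$, then the part of the boundary of a chain $\sigma$ that lies on $D$ is a chain $\partial_D\sigma$ on $D$. It is zero unless the real points of $D$ are Zariski dense.

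On every sufficiently small smooth dense open subset $U\subseteq X$, the chain $\sigma$ is a Borel--Moore cycle, so it has a Poincar\'e dual class in $H^d(U(\C),\C)$. We call $\sigma$ \emph{logarithmic} if, for some such $U$, this class lies in the last step $F^d$ of the Hodge filtration. By Deligne \cite[\S3.2]{Del}, $F^dH^d(U(\C),\C)$ is the space of $d$-forms on $U$ with logarithmic poles on a normal crossings compactification. A logarithmic chain therefore determines a rational $d$-form $\Omega(\sigma)$, whose class is $\pm(2\pi i)^d$ times the dual of $\sigma$. The sign depends only on $d$, and we choose it so that part (iii) below holds.

\begin{prop}\label{prop:log}
\begin{enumerate}
\item[(i)] The chain $[\R^d_{>0}]$ is logarithmic, with form $\pm\, d\log\rho_1\wedge\cdots\wedge d\log\rho_d$.
\item[(ii)] Sums and pushforwards of logarithmic chains are logarithmic, and $\Omega$ commutes with both operations.
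\item[(iii)] If $\sigma$ is logarithmic, then so is $\partial_D\sigma$. The form $\Omega(\sigma)$ has at most a simple pole along $D$, and $\Res_D\,\Omega(\sigma)=\Omega(\partial_D\sigma)$.
\item[(iv)] If $\sigma$ is logarithmic and $d>0$, then $\int_\sigma\omega=0$ for every holomorphic $d$-form $\omega$ on a smooth projective model of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the standard functoriality of mixed Hodge structures \cite{PS}. For (i), take $U=(\C^\times)^d$. Then $H^d(U)$ is spanned by the given form, and the orthant meets the compact torus transversely in one point.

For (ii), shrink source and target until the map is finite and \'etale. Pushforward of chains is then dual to the transfer in cohomology. The transfer is a morphism of mixed Hodge structures, and it is given on forms by the trace.

For (iii), shrink $U$ so that $U\sqcup D^\circ$ is smooth and open in $X$, for a small smooth dense open subset $D^\circ\subseteq D$. The boundary map in Borel--Moore homology is dual to the residue map $H^d(U)\to H^{d-1}(D^\circ)$. This map sends $F^d$ to $F^{d-1}$, and on logarithmic forms it is the Poincar\'e residue.

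For (iv), let $\widetilde X$ be a smooth compactification of $U$ with normal crossings boundary $Z$. The complex $\Omega^\bullet_{\widetilde X}(\log Z)(-Z)$ computes $H^*_c(U)$ with its Hodge filtration, and its top term is $\Omega^d_{\widetilde X}$. Thus $\omega$ has a class in $F^dH^d_c(U)$. Up to sign, $\int_\sigma\omega$ is the cup product of this class with the dual of $\sigma$. That product lies in $F^{2d}H^{2d}_c(U)$, which is zero because $2d>d$.
\end{proof}

In particular, the chain of a rationally tiled region in a smooth variety is logarithmic.

\begin{cor}\label{cor:criterion}
Let $\mathcal C$ be a class of regions such that, for each member $(X,X_{\geq0})$ of positive dimension:
\begin{enumerate}
\item[(i)] $X$ is normal, and $X^{\sm}$ has no nonzero regular form of top degree; and
\item[(ii)] there is at least one boundary, $X_{\geq 0}$ is a half-space near a general point of each boundary, and the induced orientation makes each boundary a member of $\mathcal C$.
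\end{enumerate}
Then each member of $\mathcal C$ whose chain $\sigma$ is logarithmic is a positive geometry, with canonical form $\Omega(\sigma)$.
\end{cor}

\begin{proof}
We use induction on the dimension. By (ii), $\partial_D\sigma$ is the chain of $D_{\geq0}$ if $D$ is a boundary, and it is zero otherwise. Proposition~\ref{prop:log}(iii) shows that the boundaries are logarithmic, hence positive geometries, and that $\Omega(\sigma)$ has the required poles and residues. It is nonzero because it has a nonzero residue. The difference of two such forms is regular on $X^{\sm}$, so it vanishes by (i).
\end{proof}

\subsection{Orthogonal Grassmannians}
Deleting a coordinate can destroy the alternation of signs, so we allow any $\eps\in\{\pm1\}^n$. Represent a point of $\Gr(k,n)$ by a matrix with columns $v_1,\dots,v_n\in\C^k$ and maximal minors $\Delta_I$. Let $\OGr^\eps(k,n)$ be the locus where
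\begin{equation}\label{eq:iso}
\sum_{i=1}^n\eps_iv_i^2=0\quad\text{in }\Sym^2\C^k.
\end{equation}
These equations are transverse, and $\OGr^\eps(k,n)$ is irreducible for $n>2k$. Let $P^\eps(k,n)$ be the set of its real points at which all $\Delta_I$ are positive. It is orientable, being a regular level set in the cell $\Gr_{>0}(k,n)$. We omit $\eps$ when $\eps_i=(-1)^{i-1}$.

\begin{lem}\label{lem:dense}
For $n\geq 2k$, the set $P(k,n)$ is nonempty and its closure is $\OGr_+(k,n)$.
\end{lem}

\begin{proof}
The direct sum of $k$ copies of the matrix $(1\;\,1)$, followed by zero columns, lies in $\OGr_+(k,n)$. Let $T$ be the $n\times n$ matrix with ones in positions $(i,i\pm1)$ and zeros elsewhere. Then $\exp(tT)$ preserves the quadratic form, and all of its minors are positive for $t>0$. By the Cauchy--Binet formula it carries $\OGr_+(k,n)$ into $P(k,n)$. Now let $t\to0$.
\end{proof}

\section{Isotropic planes form a positive geometry}\label{sec:planes}

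Throughout this section $k=2$ and $\eps$ is arbitrary. Moving the first column to the end and negating it preserves nonnegativity and rotates $\eps$. We use this symmetry freely to renumber the columns cyclically.

\subsection{Patterns}
A \emph{pattern} $C=(C_1,\dots,C_m)$ consists of $m\geq 2$ disjoint nonempty subsets of $\{1,\dots,n\}$, called \emph{blocks}, that follow one another in cyclic order. Let $E$ be their union. After renumbering so that $C_1<\dots<C_m$, the positroid cell $\Pi_{>0}(C)$ consists of the matrices with $v_i=0$ for $i\notin E$ and
\[
v_i=x_ie_j\ \text{ for } i\in C_j,\qquad\text{where } x_i>0 \text{ and }\det(e_j,e_l)>0\text{ for }j<l.
\]
It has dimension $|E|+m-4$. Its closure is the union of the cells obtained by deleting elements and merging cyclically adjacent blocks \cite{Pos}.

Put $t_i=x_i^2$, write $s_D=\sum_{i\in D}\eps_it_i$ for $D\subseteq E$, and abbreviate $s_j=s_{C_j}$. Equation \eqref{eq:iso} becomes
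\begin{equation}\label{eq:polygon}
s_1e_1^2+\dots+s_me_m^2=0,
\end{equation}
which is linear in the $t_i$. Let $P(C)\subseteq\Pi_{>0}(C)$ be its set of solutions. We call a set of indices \emph{mixed} if $\eps$ takes both signs on it.

\begin{lem}\label{lem:patterns}
Let $m\geq 3$.
\begin{enumerate}
\item[(i)] For $m=3$, the set $P(C)$ is nonempty if and only if all blocks are mixed. For $m\geq 4$, it is nonempty if and only if some four blocks, taken in cyclic order, contain elements with signs $+,-,+,-$ respectively.
\item[(ii)] The equations \eqref{eq:polygon} are transverse. If $P(C)$ is nonempty, it is a connected orientable manifold of dimension $d(C)=|E|+m-7$.
\end{enumerate}
\end{lem}

\begin{proof}
Any three of the $e_j^2$ form a basis of $\Sym^2\R^2$. This proves (i) for $m=3$, and it gives transversality even when the $e_j$ are held fixed.

Let $m\geq4$. The coefficients of a nonzero relation among the $e_j^2$ change sign at least four times cyclically, since otherwise some quadratic form would have the sign of $s_j$ at $e_j$ whenever $s_j\neq0$. If all $s_j$ vanish, then all blocks are mixed. So the condition in (i) is necessary. Conversely, fix any directions $e_j$. The squares of the four chosen directions satisfy a relation with alternating signs, and this gives a solution in which only the four chosen $t_i$ are positive. Since those squares span, we can perturb the solution to make every $t_i$ positive.

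Thus, if $P(C)$ is nonempty, it submerses onto the connected space of directions, and the fibres are projectivised convex cones. Hence $P(C)$ is connected. It is orientable because it is a regular level set in a cell.
\end{proof}

\subsection{A rational tiling}
The moves in the next proof are the orthogonal bridges of \cite{HW,KL}.

\begin{prop}\label{prop:tiling}
If $m\geq 4$ and $P(C)\neq\emptyset$, then $P(C)$ has a rational tiling.
\end{prop}

\begin{proof}
We use induction on $|E|+m$. Each of the arcs $\{(\cos\theta,\sin\theta)\mid 0<\theta<\pi/2\}$ and $\{(\cosh\theta,\sinh\theta)\mid\theta>0\}$ has a bijective rational parametrisation by $\R_{>0}$.

Suppose that a block contains two elements $i,i'$. If $\eps_i=\eps_{i'}$, then writing $(x_i,x_{i'})=x(\cos\theta,\sin\theta)$ identifies $P(C)$ with $P(C\smallsetminus i')\times\R_{>0}$. If $\eps_i\neq\eps_{i'}$, then hyperbolic rotations identify the loci $x_i>x_{i'}$ and $x_i<x_{i'}$ with $P(C\smallsetminus i')\times\R_{>0}$ and $P(C\smallsetminus i)\times\R_{>0}$ respectively. The locus $x_i=x_{i'}$ has smaller dimension, because three other blocks can absorb any small change in $t_i$.

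Now suppose that all blocks are singletons. If $m=4$, the signs alternate, and $P(C)$ is the arc
\[
\begin{pmatrix}1&\cos\theta&0&-\sin\theta\\0&\sin\theta&1&\cos\theta\end{pmatrix},\qquad 0<\theta<\pi/2.
\]
If $m\geq5$, choose adjacent $i,i'\in E$ with opposite signs, and consider the flow
\[
(v_i,v_{i'})\longmapsto(v_i\cosh\theta+v_{i'}\sinh\theta,\ v_i\sinh\theta+v_{i'}\cosh\theta),
\]
which preserves \eqref{eq:iso}. As $\theta$ increases, the two directions approach one another in $\R\PP^1$ without meeting. As $\theta\to-\infty$, they move apart and tend to a common limit in the complementary arc. So, flowing backwards from a point of $P(C)$, one of them reaches its other neighbour at a finite time.

Let $C'$ and $C''$ be the two patterns, each with $m-1\geq4$ blocks, that result from these collisions. The flow embeds the disjoint union of $P(C')\times\R_{>0}$ and $P(C'')\times\R_{>0}$ in $P(C)$. The complement consists of the points for which both collisions happen at once. It is swept out by a pattern with $m-2\geq3$ blocks, so it has dimension at most $d(C)-1$.
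\end{proof}

\subsection{Polytopes and bow-ties}
Consider a pattern with two blocks $A$ and $B$. The closure of its cell is the nonnegative part of $\PP(\C^A)\times\PP(\C^B)$. The coordinates $t_i$, normalised to have sum one on each block, identify it homeomorphically with a product of simplices $\Sigma_A\times\Sigma_B$. For a polytope $F$ in this product, let $\sqrt F$ be the corresponding subset of the Grassmannian, and let $X(F)$ be the Zariski closure of $\sqrt F$. The isotropic points form $\sqrt K$, where
\[
K=\{t\in\Sigma_A\times\Sigma_B\mid s_A=s_B=0\}.
\]
We call $F$ \emph{split} if the affine span of each of its faces is cut out, in the span of $\Sigma_A\times\Sigma_B$, by some equations $t_i=0$ together with equations $s_D=0$ for pairwise disjoint sets $D$, each contained in $A$ or in $B$.

Suppose next that $(A,B)$ comes from a pattern with four blocks in one of the two ways
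\begin{equation}\label{eq:twoways}
(A,B)=(C_1\cup C_2,\ C_3\cup C_4)\qquad\text{or}\qquad(A,B)=(C_1\cup C_2\cup C_3,\ C_4).
\end{equation}
For a face $G$ of $K$, set $G^\pm=\{t\in G\mid \pm s_1\geq0,\ \pm s_3\geq0\}$. The polytopes $G$, $G^\pm$, $G\cap\{s_1=0\}$ and $G\cap\{s_3=0\}$ are all split. We call $G$ \emph{crossed} if $s_1,s_3$ are both positive at some point of $G$ and both negative at another.

If $G$ is crossed, then $s_1=0$ and $s_3=0$ define distinct hyperplanes through the interior of $G$. Indeed, in the first case of \eqref{eq:twoways}, the two functions live on different factors. In the second case, $s_2=-s_1-s_3$ is not identically zero on $G$. Hence $s_1,s_2,s_3$ are independent linear forms in the coordinates that do not vanish on $G$, and $s_1,s_3$ remain independent modulo $s_A$.

It follows that $G^+\cap G^-$ has codimension at least two in $G$. We obtain a region
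\[
\big(X(G),\ \sqrt{G^+}\cup\sqrt{G^-}\big)
\]
by giving $G^+$ an orientation of $G$ and giving $G^-$ the \emph{opposite} one. We call this region a \emph{bow-tie}.

For $m\geq3$ and $P(C)\neq\emptyset$, let $X(C)$ be the Zariski closure of $P(C)$. It is irreducible by Lemma~\ref{lem:patterns}(ii). Let $\mathcal C$ be the class consisting of the following pairs, each with either orientation:
\begin{enumerate}
\item[(I)] $(X(C),\overline{P(C)})$, where $m\geq3$;
\item[(II)] $(X(F),\sqrt F)$, where $F$ is split; and
\item[(III)] the bow-ties.
\end{enumerate}

\subsection{The varieties}

\begin{prop}\label{prop:varieties}
The class $\mathcal C$ satisfies condition (i) of Corollary~\ref{cor:criterion}.
\end{prop}

\begin{proof}
For a mixed set $D$, put $R_D=\C[x_i\mid i\in D]/(s_D)$ if $|D|\geq3$, and $R_D=\C[x_i,x_{i'}]/(x_i-x_{i'})$ if $D=\{i,i'\}$. These rings have rational singularities.

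If $F$ is split, discard the coordinates that vanish on $F$. Each remaining nonempty set $D$ is then mixed. So $X(F)$ is a product of two varieties whose homogeneous coordinate rings are tensor products of rings $R_D$ and polynomial rings. If $m=3$, the nonzero Pl\"ucker coordinates on $P(C)$ are
\begin{equation}\label{eq:three}
\Delta_{ii'}=x_ix_{i'}r_{jl}\qquad(i\in C_j,\ i'\in C_l,\ j<l),
\end{equation}
where $r_{jl}=\det(e_j,e_l)$. So the homogeneous coordinate ring of $X(C)$ is the ring of invariants of a three-dimensional torus acting on $(R_{C_1}\otimes R_{C_2}\otimes R_{C_3})[r_{12},r_{13},r_{23}]$. Rational singularities pass to invariants of reductive groups by Boutot's theorem \cite{Bou}. In both cases, then, the variety is rational and has rational singularities. It is therefore normal, and a regular top form on its smooth locus extends to a resolution, where it vanishes.

Let $m\geq4$ and $d=d(C)$. Let $\Pi\subseteq\Gr(2,n)$ be the variety on which the columns outside $E$ vanish and each block has rank at most one. It is the quotient by $\GL_2$ of an open subset of a product of determinantal varieties, so it is Cohen--Macaulay of dimension $d+3$. Let $Z\subseteq\Pi$ be the subscheme defined by \eqref{eq:iso}. Stratify $Z$ by the set $E'$ of nonzero columns and by the partition of $E'$ into $m'$ parallel classes. A nonempty stratum has dimension
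\begin{equation}\label{eq:dims}
|E'|+m'-7\ \text{ if } m'\geq3,\qquad |E'|-4\ \text{ if } m'=2.
\end{equation}
Hence $Z$ has the expected dimension $d$ and is Cohen--Macaulay.

Let $\widehat Z$ parametrise lines $L_j\subseteq\C^{C_j}$ together with an isotropic plane in $L_1\oplus\dots\oplus L_m$. The projection $\widehat Z\to Z$ is surjective, and it is an isomorphism where no block of columns vanishes. By \eqref{eq:dims}, the locus in $\widehat Z$ where exactly $\ell\geq1$ blocks vanish has dimension at most
\[
|E|-\ell+\max(m-\ell,3)-7\leq d-2.
\]
Away from these loci, the image of the differential of \eqref{eq:polygon} contains every $e_j^2$, and it contains $e_j\cdot\C^2$ if $s_j\neq0$. So the differential is surjective unless the $e_j$ span only two directions and all $s_j$ vanish. That locus has dimension at most $|E|-m-2\leq d-3$. By Serre's criterion $Z$ is normal, and so is its component $X(C)$.

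Finally, over the open set where no $L_j$ is isotropic, $\widehat Z$ is a smooth bundle with fibre $\OGr(2,m)$. By the codimension estimate, a regular top form on $X(C)^{\sm}$ gives a regular top form on a connected component of this bundle. The components of the fibres are projective rational varieties of positive dimension, so the form is zero.
\end{proof}

\subsection{The boundaries}

\begin{prop}\label{prop:boundaries}
The members of $\mathcal C$ are regions, and $\mathcal C$ satisfies condition (ii) of Corollary~\ref{cor:criterion}.
\end{prop}

\begin{proof}
Each member is the closure of an oriented open subset of the real smooth locus. We list the codimension-one pieces of the frontier of this subset, and we check that the subset lies on just one side of each. Since orientations extend across codimension two, this also proves the first assertion. By normality, the ambient variety is smooth at a general point of each piece.

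\emph{Type} (II). The set $\sqrt F$ is homeomorphic to $F$, so it lies on one side of each facet. Its boundaries correspond to the facets of $F$, which are split.

\emph{Type} (III). Neither $s_1$ nor $s_3$ vanishes identically on a facet of $G$. Such a facet contributes a bow-tie if it is crossed, and otherwise it contributes at most one split polytope. The other facets of $G^\pm$ lie on the walls $s_1=0$ and $s_3=0$. The polytopes $G^+$ and $G^-$ lie on opposite sides of $H=G\cap\{s_1=0\}$, and they have opposite orientations. They therefore induce the same orientation of $H$ on the two parts $H\cap\{s_3\geq0\}$ and $H\cap\{s_3\leq0\}$. Thus the boundary on this wall is all of $\sqrt H$, which has type (II). The same holds for $s_3=0$.

\emph{Type} (I) \emph{with $m=3$.} Let $K_j\subseteq\Sigma_{C_j}$ be the polytope $s_j=0$. Formula \eqref{eq:three} maps the product of $K_1\times K_2\times K_3$ with the triangle $\{[r_{12}:r_{13}:r_{23}]\mid r_{jl}\geq0\}$ onto $\overline{P(C)}$. This map is injective on the union of the interior and the open facets, and a Pl\"ucker coordinate changes sign across each facet. A facet $t_i=0$ gives the pattern $C\smallsetminus i$. A facet $r_{jl}=0$ merges two blocks, and it gives the split polytope $s_1=s_2=s_3=0$.

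\emph{Type} (I) \emph{with $m\geq4$.} By \eqref{eq:dims}, a codimension-one piece of the frontier lies in some $P(C')$ of one of two kinds.

In the first kind, $C'$ is obtained by deleting an element $i$ from a block of size at least two, or by merging two adjacent blocks $C_j$ and $C_{j+1}$. Near $\Pi_{>0}(C')$, the closure of $\Pi_{>0}(C)$ is the half-space $x_i\geq0$ or $\det(e_j,e_{j+1})\geq0$. Since $C'$ has at least three blocks, the equations are transverse on $\Pi_{>0}(C')$. So if $P(C')$ is nonempty, then $P(C)\cup P(C')$ is a manifold with boundary, and we obtain a boundary of type (I).

In the second kind, $m=4$ and $C'=(A,B)$ is as in \eqref{eq:twoways}, after cyclic renumbering. Normalise the $t_i$ to have sum one on each of $A$ and $B$, and take
\[
e_1=(1,-a),\qquad e_2=(1,0),\qquad e_3=(b,1)\ \text{ or }\ (1,b),\qquad e_4=(0,1),
\]
according to the case in \eqref{eq:twoways}. Then $(x,a,b)$ are local coordinates on $\Pi$, in which $\Pi_{>0}(C')$ is $a=b=0$ and $\Pi_{>0}(C)$ is $a,b>0$. Near $P(C')$, the two diagonal entries of \eqref{eq:polygon} cut out a manifold on which $(a,b)$ is a submersion with zero fibre $P(C')$. The remaining equation is
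\[
bs_3-as_1=0.
\]
Where $(s_1,s_3)\neq(0,0)$, its solutions are $(a,b)=\tau(s_3,s_1)$, and $\tau$ is a local equation for $P(C')$. Therefore a general point of $P(C')$ lies in $\overline{P(C)}$ exactly when $s_1s_3>0$. The set $P(C)$ lies on the side $\tau>0$ along $K^+$, and on the side $\tau<0$ along $K^-$.

To compare orientations, orient the solution set as a level set in this chart. The locus $a,b>0$ of the chart is connected, so this agrees with the orientation of $P(C)$ up to one overall sign. Along $P(C')$, the vector $\partial_\tau=(s_3,s_1)$ and the gradient $(-s_1,s_3)$ of the last equation have determinant $s_1^2+s_3^2>0$. The orientation is thus $o\wedge d\tau$, for a single orientation $o$ of $P(C')$. It follows that $K^+$ and $K^-$ receive opposite orientations. The boundary on $X(K)$, if there is one, is a bow-tie when $K$ is crossed and has type (II) otherwise.

It remains to find at least one boundary when $m\geq4$. Choose four elements as in Lemma~\ref{lem:patterns}(i). If $E$ has another element, delete it, or merge it with a neighbouring block if it is a singleton. The result is a pattern $C'$ of the first kind with $P(C')\neq\emptyset$. If $E$ has no other element, then $P(C)$ is the arc in the proof of Proposition~\ref{prop:tiling}, which has two endpoints.
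\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
By Lemma~\ref{lem:dense}, $\OGr_+(2,n)=\overline{P(C)}$ for the pattern $C$ of $n$ singletons. It has a rational tiling by Proposition~\ref{prop:tiling}, so its chain is logarithmic. Corollary~\ref{cor:criterion} applies by Propositions~\ref{prop:varieties} and~\ref{prop:boundaries}. The formula for the canonical form follows from Proposition~\ref{prop:log}(i) and (ii).
\end{proof}

\begin{rem}\label{rem:one}
The same argument recovers the result of \cite{EM} for $k=1$. The space $\OGr_+(1,n)$ has type (II), with the factor indexed by $B$ a point. Moreover, $P(1,n)$ is the product of the positive parts of the unit spheres in the odd and in the even coordinates. Spherical coordinates therefore give a rational tiling with one tile.
\end{rem}

\section{A fivefold with a holomorphic volume form}\label{sec:fivefold}

In this section $k=3$, $n=8$ and
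\begin{equation}\label{eq:signs}
\eps=(+,-,+,-,-,+,-,+).
\end{equation}
This is the alternating vector of length nine with its fifth entry deleted. Nothing here depends on Section~\ref{sec:planes}.

\subsection{Six quadrics}
Name the columns $b_1,a_2,b_2,a_3,b_3,a_4,b_4,a_1$, in that order, with indices modulo four. The signs attached to $a_1,\dots,a_4$ are $\alpha=(+,-,-,+)$, and those attached to $b_1,\dots,b_4$ are $\eta=(+,+,-,-)$. Fix the vectors
\[
e_1=(1,1,0),\quad e_2=(1,0,1),\quad e_3=(1,-1,0),\quad e_4=(1,0,-1),
\]
which span the cone over a square. On the open subset of $\Gr(3,8)$ where any three of the $a_i$ are independent, we can write
\[
a_i=y_ie_i,\qquad b_i=p_ie_i+q_ie_{i+1}-r_ie_{i+2}
\]
for a unique point $[y:p:q:r]\in\PP^{15}$ with all $y_i\neq0$. We have
\begin{equation}\label{eq:sides}
\det(a_i,b_i,a_{i+1})=2y_iy_{i+1}r_i.
\end{equation}
If $r=0$ and all $y_i,p_i,q_i$ are positive, then these four Pl\"ucker coordinates vanish and all the others are positive.

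Set $r=0$ and $c_i=\eta_ip_iq_i$. The left side of \eqref{eq:iso} is
\[
\sum_i\big(\alpha_iy_i^2+\eta_ip_i^2+\eta_{i-1}q_{i-1}^2\big)e_i^2+\sum_i2c_i\,e_ie_{i+1}.
\]
The linear relations among the eight tensors $e_i^2$ and $e_ie_{i+1}$ are spanned by the expansions of $(e_1-e_2+e_3-e_4)(e_1-e_3)$ and $(e_1-e_2+e_3-e_4)(e_2-e_4)$. Comparing coefficients, we find that isotropy is equivalent to the six equations
\begin{equation}\label{eq:six}
c_1+c_3=0,\qquad c_2+c_4=0,\qquad -\alpha_iy_i^2=\eta_ip_i^2+c_i+c_{i-1}+\eta_{i-1}q_{i-1}^2\quad(1\leq i\leq4)
\end{equation}
on $\PP^{11}$. Let $Q$ be the set of solutions with all coordinates positive, and let $Y\subseteq\OGr^\eps(3,8)$ be its Zariski closure.

\begin{lem}\label{lem:Q}
The equations \eqref{eq:six} are transverse along $Q$, and $Q$ is a nonempty connected manifold of dimension five. In particular, $Y$ is irreducible.
\end{lem}

\begin{proof}
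Each $y_i$ occurs in just one equation, and the first two equations involve disjoint sets of variables. This gives transversality. Scale so that $c_2=1$, and put $u=c_1$. The positive numbers $u,p_1,p_3,q_2,q_4$ determine all of the $p_i$ and $q_i$. The equations for $y_2$ and $y_4$ always have positive solutions. Those for $y_1$ and $y_3$ have positive solutions exactly when
\[
q_4^2>p_1^2+u-1\qquad\text{and}\qquad q_2^2>p_3^2+u-1.
\]
These inequalities define a nonempty connected open subset of $\R^5_{>0}$.
\end{proof}

For example, $Q$ contains the point with all $p_i=1$, all $q_i=2$ and $y=(\sqrt3,3,\sqrt3,3)$.

\subsection{The volume form}
Consider the rational functions
\[
u=c_1/c_2,\qquad z_i=\eta_ip_i^2/c_2,\qquad w=y_1y_2y_3y_4/c_2^2
\]
on $Y$. The functions $u,z_1,\dots,z_4$ are coordinates on $Q$, so they define a dominant, generically finite map $Y\dashrightarrow\C^5$. Put $\gamma=(u,1,-u,-1)$ and $h_i=z_i+\gamma_i+\gamma_{i-1}+\gamma_{i-1}^2/z_{i-1}$. Explicitly,
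\begin{align*}
h_1&=z_1+u-1+1/z_4, & h_2&=z_2+1+u+u^2/z_1,\\
h_3&=z_3+1-u+1/z_2, & h_4&=z_4-1-u+u^2/z_3.
\end{align*}
Equations \eqref{eq:six} give $w^2=h_1h_2h_3h_4$. Define
\[
\omega=\frac1w\,du\wedge d\log z_1\wedge d\log z_2\wedge d\log z_3\wedge d\log z_4.
\]

\begin{prop}\label{prop:omega}
The form $\omega$ is holomorphic on every smooth projective model of $Y$, and $\int_Q\omega\neq0$ for either orientation of $Q$.
\end{prop}

\begin{proof}
The form $\omega$ is real and nowhere zero on the connected manifold $Q$, so the second claim follows from the first. A rational top form on a smooth projective variety is holomorphic if it is square integrable. It therefore suffices to prove that
\begin{equation}\label{eq:L2}
\int_{\C^5}\frac{1}{|z_1z_2z_3z_4|^2\,|h_1h_2h_3h_4|}<\infty,
\end{equation}
where all integrals are taken with respect to Lebesgue measure. The substitution $u'=-1/u$, $z_i'=-z_{i+1}/u$ gives $h_i'=-h_{i+1}/u$, and it preserves the measure in \eqref{eq:L2}. So we may restrict to $|u|\leq1$.

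We first integrate over $z_1$ and $z_3$. Set
\[
I(a,b)=\int_\C\frac{1}{|\zeta(\zeta+a)(\zeta+b)|}.
\]
Then $I(a,b)=|b|^{-1}I(a/b,1)$. The function $I(a,1)$ is continuous for $a\neq0,1$. It grows logarithmically at $0$ and $1$, and it is $O(|a|^{-1}\log|a|)$ at infinity. Hence for each $0<\delta<1/3$ there is a constant $M_\delta$ with
\begin{equation}\label{eq:I}
I(a,b)\leq M_\delta\,|a|^{-2/3}\,|b|^{-1/3}\,|1-a/b|^{-\delta}.
\end{equation}
The substitutions $\zeta=(z_2+1+u)z_1$ and $\zeta=(z_4-1-u)z_3$ give
\[
\int_{z_1\in\C}\frac1{|z_1|^2|h_1h_2|}=I(A,u^2),\qquad\int_{z_3\in\C}\frac1{|z_3|^2|h_3h_4|}=I(B,u^2),
\]
where $A=(u-1+1/z_4)(z_2+1+u)$ and $B=(1-u+1/z_2)(z_4-1-u)$. By \eqref{eq:I}, the remaining integrand is at most a constant times
\begin{equation}\label{eq:rest}
|u|^{-4/3}\,F_u(z_2)\,F_u(-z_4)\,|g|^{-\delta},
\end{equation}
where $g=(1-A/u^2)(1-B/u^2)$ and
\[
F_u(z)=\big|z(z+1+u)\big|^{-2/3}\cdot\big|z\big((1-u)z+1\big)\big|^{-2/3}.
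\]

The integral $M=\int_\C|z(z+1)|^{-4/3}$ is finite. By rescaling, the squares of the two factors of $F_u$ have integrals $M|1+u|^{-2/3}$ and $M|1-u|^{-2/3}$. The Cauchy--Schwarz inequality gives $\int_\C F_u\leq M|1-u^2|^{-1/3}$. Since $|u|^{-4/3}|1-u^2|^{-2/3}$ is locally integrable, the function \eqref{eq:rest} with $\delta=0$ is integrable over $|u|<2$.

Finally, take a log resolution of $(\PP^1)^3$ for the divisors of all the rational functions in \eqref{eq:rest} and of the form $du\wedge dz_2\wedge dz_4$. The preimage of $\{|u|\leq1\}$ is compact. Integrability near it is therefore expressed by finitely many strict linear inequalities in $\delta$. They hold for $\delta=0$, so they hold for small $\delta>0$. This proves \eqref{eq:L2}.
\end{proof}

\section{Higher rank orthogonal Grassmannians are not positive geometries}\label{sec:higher}

We now show that $Y$ is an iterated boundary of $\OGr_+(k,n)$ whenever $k\geq3$ and $n\geq2k+3$. We keep track of chains as well as sets, so that Proposition~\ref{prop:log} can be applied.

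\subsection{Flags of boundaries}
Let $X$ be an irreducible real projective variety, and let $X'\subseteq X$ be an irreducible real subvariety of codimension $N$. Let $P$ and $P'$ be nonempty open semialgebraic subsets of their real smooth loci, and suppose that $(X'\cap\overline P)\smallsetminus P'$ has dimension less than $\dim X'$. We call $P'$ a \emph{corner} of $P$ if there are real rational functions $f_1,\dots,f_N$ on $X$, regular and positive on $P$, such that for each $y\in P'$:
\begin{enumerate}
\item[(i)] $X$ is smooth at $y$, and the $f_i$ generate the ideal of $X'$ at $y$; and
\item[(ii)] for some $\delta>0$, all real points near $y$ with $f_i>0$ for all $i$ and $f_i<\delta f_{i+1}$ for $i<N$ lie in $P$.
\end{enumerate}

\begin{lem}\label{lem:corner}
Let $P'$ be a corner of $P$, and let $X_j$ be the component of $\{f_1=\dots=f_j=0\}$ that contains $X'$. Passing successively to the boundaries along $X_1,\dots,X_N=X'$ takes $\overline P$ to $\overline{P'}$. For any orientation of $P$, we have $\partial_{X_N}\cdots\partial_{X_1}[P]=[P']$ for some orientation of $P'$.
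\end{lem}

\begin{proof}
Work near a point $y\in P'$, where every $X_j$ is smooth. Let $\Gamma_j\subseteq X_j(\R)$ be the open set defined by those inequalities in (ii) that involve only $f_{j+1},\dots,f_N$. Thus $\Gamma_0\subseteq P$, and $\Gamma_N$ is a neighbourhood of $y$ in $X'(\R)$.

Near a point of $\Gamma_{j+1}$, the function $f_{j+1}$ divides $X_j(\R)$ into two sides. The positive side lies in $\Gamma_j$, and the negative side misses $\overline P$. By induction, the $j$th boundary is contained in $\overline P$ and contains $\Gamma_j$, and the $j$th boundary chain restricts to an orientation of $\Gamma_j$. Now take $j=N$, and recall that $P'$ and $X'\cap\overline P$ differ by a set of smaller dimension.
\end{proof}

\subsection{Three corners}

\begin{prop}\label{prop:corners}
\begin{enumerate}
\item[(i)] For $\eps$ as in \eqref{eq:signs}, the set $P^\eps(3,8)$ is nonempty and has $Q$ as a corner.
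\item[(ii)] Let $n\geq2k+2$ and $k<j\leq n$, and let $\eps'$ be obtained from $\eps\in\{\pm1\}^n$ by deleting its $j$th entry. If $P^{\eps'}(k,n-1)$ is nonempty, then it is a corner of $P^\eps(k,n)$.
\item[(iii)] For $n\geq2k+1$, the set $P(k,n)$ is a corner of $P(k+1,n+2)$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case the $f_i$ will be ratios of Pl\"ucker coordinates, so they are positive on $P$. Also, at a nonnegative point of $X'$ outside $P'$, some Pl\"ucker coordinate vanishes that is not identically zero on $X'$. This gives the condition on dimensions.

For (i), divide the four minors \eqref{eq:sides} by $\det(a_1,a_2,a_3)$. By Lemma~\ref{lem:Q}, the resulting functions cut out $Y$ transversely in $\OGr^\eps(3,8)$ along $Q$. All other Pl\"ucker coordinates are positive on $Q$, so a nearby real point lies in $P^\eps(3,8)$ as soon as all $f_i$ are positive.

For (ii), embed $\OGr^{\eps'}(k,n-1)$ as the locus $v_j=0$. Define the $f_i$ by
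\[
v_j=f_kv_{j-1}-f_{k-1}v_{j-2}+\dots+(-1)^{k-1}f_1v_{j-k}.
\]
They are ratios of Pl\"ucker coordinates by Cramer's rule. They cut out the locus transversely, because \eqref{eq:iso} is transverse on $\Gr(k,n-1)$. Near a point of $P^{\eps'}(k,n-1)$, the minors that omit column $j$ are positive. Consider a minor $\Delta_{I\cup\{j\}}$ with $|I|=k-1$. For small $\delta$, its dominant term comes from the largest $i<j$ with $i\notin I$, and we have $i\geq j-k$. The coefficient of $v_i$ in $v_j$ has sign $(-1)^{j-1-i}$. Moving $v_i$ into position past the columns $i+1,\dots,j-1$ cancels this sign, so the minor is positive.

For (iii), write points of $\Gr(k+1,n+2)$ in the form
\[
\begin{pmatrix}v_1&\cdots&v_n&v&0\\u_1&\cdots&u_n&c&1\end{pmatrix},
\]
where $v_1,\dots,v_k$ is the standard basis of $\C^k$ and $u_1=\dots=u_k=0$. Isotropy means that
\[
c^2=1+\sum_i(-1)^{n-i}u_i^2,\qquad cv=\sum_i(-1)^{n-i}u_iv_i,\qquad v^2=\sum_i(-1)^{n-i}v_i^2.
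\]
Embed $\OGr(k,n)$ as the locus $u=0$, $v=0$, $c=1$. It is cut out locally and transversely by $u_{k+1},\dots,u_n$. These functions are the ratios $\Delta_{1,\dots,k,i}/\Delta_{1,\dots,k,n+2}$, and we take them, in this order, as the $f_i$.

Near a point of $P(k,n)$, a minor that uses exactly one of the last two columns is positive by continuity. If a minor uses neither, expand it along the last row. For small $\delta$, the term from its last column dominates and is positive. If a minor uses both, it equals $\det(v_I,v)$ with $|I|=k-1$. The dominant term then comes from the largest $i\leq n$ with $i\notin I$, which satisfies $i\geq n-k+1>k$. This term is positive by the sign computation in (ii).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Apply Proposition~\ref{prop:corners}(iii) a total of $k-3$ times to pass from $P(k,n)$ to $P(3,n')$, where $n'=n-2k+6\geq9$. Use part (ii) to delete last columns until $P(3,9)$ is reached, and then to delete the fifth column. This gives $P^\eps(3,8)$ with $\eps$ as in \eqref{eq:signs}, and part (i) leads to $Q$.

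By Lemmas~\ref{lem:dense} and~\ref{lem:corner}, the pair $(Y,\overline Q)$ is an iterated boundary of $\OGr_+(k,n)$. Moreover, for any orientation of $P(k,n)$, the corresponding iterated boundary of the chain $[P(k,n)]$ is $\pm[Q]$. Proposition~\ref{prop:omega} supplies $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:planes} and Remark~\ref{rem:one} show that (iii) implies (i) and (ii). Let $k\geq3$.

If $\OGr_+(k,n)$ were a positive geometry, then $(Y,\overline Q)$ would be one too. Adding a multiple of $\omega$ to its canonical form changes neither the poles nor the residues. This contradicts the uniqueness in Definition~\ref{def:pg}(ii).

If $\OGr_+(k,n)$ had a rational tiling, then $[P(k,n)]$ would be logarithmic, and so would $[Q]$ by Proposition~\ref{prop:log}(iii). Proposition~\ref{prop:log}(iv) would then give $\int_Q\omega=0$, which contradicts Proposition~\ref{prop:omega}.
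\end{proof}

\begin{rem}
The last paragraph uses only that the chain is logarithmic. Thus, for $k\geq3$ and $n\geq2k+3$, the chain of $\OGr_+(k,n)$ is not an integer combination of pushforwards of positive orthants under rational maps, even if tiles are allowed to overlap, to cancel, or to leave the positive part.
\end{rem}

\begin{rem}\label{rem:remaining}
For the alternating signs on eight columns, the four signs $\eta_i$ are equal. The equation $c_1+c_3=0$ then has no positive solution, so the construction of Section~\ref{sec:fivefold} gives no boundary of $\OGr_+(3,8)$. Our arguments do not decide whether $\OGr_+(k,2k+2)$ is a positive geometry for $k\geq3$.
\end{rem}

\end{document}
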